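\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\P{\mathbb{P}}
\newcommand{\opt}{\operatorname{opt}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Large bipartite subgraphs and spanning quadrangulations of triangulations of arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every triangulation $G$ of a surface of Euler genus $g$ has a $2$-coloring with at most $5g/4$ monochromatic faces, or equivalently, a bipartite subgraph with at least $\frac23|E(G)|-\frac54 g$ edges. On every surface, $g$ monochromatic faces can be necessary, so the bound is exact for $g\le 3$. We also characterize, on all surfaces, the simple triangulations that have no spanning nonbipartite quadrangulation. For the projective plane this confirms a conjecture of Noguchi.
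\end{abstract}

\section{Introduction}

Throughout, a \textit{surface} $\Sigma$ is a closed connected $2$-manifold, $g$ is its Euler genus, and $\P$ is the projective plane. Embedded graphs have no loops, and they may have parallel edges unless they are called \textit{simple}. A cellularly embedded graph is a \textit{triangulation} if all its faces have length $3$, and a \textit{quadrangulation} if they all have length $4$.

A \textit{$2$-coloring} makes each vertex black or white, and it is \textit{weak} if no face is monochromatic. For a triangulation $G$, let $\mu(G)$ be the least number of monochromatic faces in a $2$-coloring. Each nonmonochromatic face has two bichromatic edges, and each edge lies on two faces. Hence a largest bipartite subgraph of $G$ has exactly
\begin{equation}\label{cut}
\tfrac23|E(G)|-\mu(G)
\end{equation}
edges, and $\mu(G)=0$ precisely when $G$ has a spanning bipartite quadrangulation.

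K\"undgen and Ramamurthi \cite{KR} studied weak colorings on surfaces. On the sphere $\mu(G)$ is always $0$, and they asked whether large edge-width guarantees the same on other surfaces. This led to the study of which triangulations have bipartite, or nonbipartite, spanning quadrangulations. The first results concern \textit{Eulerian} triangulations, those in which all degrees are even.

\begin{thm}[K\"undgen and Thomassen \cite{KT}]\label{KT}
An Eulerian triangulation of $\P$ has a spanning nonbipartite quadrangulation if and only if it is not $3$-colorable.
\end{thm}

They also found a spanning nonbipartite quadrangulation in every Eulerian triangulation of the torus. Nakamoto, Noguchi and Ozeki \cite{NNO} showed that $K_7$ is the only obstruction to a bipartite one in that class, and they treated Eulerian triangulations of large edge-width on the other surfaces. Enami \cite{En} extended Theorem \ref{KT} to projective spaces of higher dimension. Noguchi removed the Eulerian hypothesis on $\P$. The terms in his theorem are defined in Subsection \ref{sec:tri}.

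\begin{thm}[Noguchi \cite{No}]\label{No}
Every triangulation $G$ of $\P$ satisfies $\mu(G)\le1$. For simple $G$, equality holds exactly when $G$ arises from $K_6$ by pasting plane quasi-Eulerian triangulations onto some of its faces.
\end{thm}

Two problems are left at the end of \cite{No}. One is to pass to surfaces of higher genus. The other is the nonbipartite case, for which the following answer is predicted there.

\begin{conj}[Noguchi \cite{No}]\label{conj}
The simple triangulations of $\P$ with no spanning nonbipartite quadrangulation are those arising from a $3$-colorable triangulation of $\P$ by pasting plane quasi-Eulerian triangulations onto some of its faces.
\end{conj}

Our first theorem extends the inequality of Theorem \ref{No} to every surface. It makes no assumption on degrees or edge-width.

\begin{thm}\label{main}
Let $\Sigma$ be a surface of Euler genus $g$. Every triangulation $G$ of $\Sigma$ satisfies $\mu(G)\le\lfloor 5g/4\rfloor$, and some simple triangulation $G$ of $\Sigma$ satisfies $\mu(G)\ge g$.
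\end{thm}

Thus the maximum of $\mu$ is exactly $2$ on the torus and the Klein bottle, and exactly $3$ on the surface of Euler genus $3$. On every other surface it is determined within a factor of $5/4$. By (\ref{cut}), the theorem can be phrased as follows.

\begin{thm}\label{restated}
Every triangulation $G$ of a surface of Euler genus $g$ has a bipartite subgraph with at least $\frac23|E(G)|-\lfloor 5g/4\rfloor$ edges. On no surface can $\lfloor 5g/4\rfloor$ be replaced by a number less than $g$.
\end{thm}

For $g\ge2$ we know of no earlier bound on $\mu(G)$ that is independent of $n=|V(G)|$. For comparison, Edwards' bound on maximum cuts (see \cite{PT}) gives $\mu(G)\le(n+2g-3)/4$.

Our second theorem solves the nonbipartite problem on all surfaces. Cutting a simple triangulation along separating $3$-cycles breaks it into \textit{pieces}, which triangulate surfaces whose connected sum is $\Sigma$.

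\begin{thm}\label{nonbip}
A simple triangulation $G$ of a surface has no spanning nonbipartite quadrangulation if and only if both of the following hold.
\begin{itemize}
\item[(i)] Each piece of $G$ is a triangulation of the sphere or a $3$-colorable triangulation of $\P$.
\item[(ii)] Each triangulation pasted onto a projective planar piece is quasi-Eulerian with respect to the pasted face.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Conjecture \ref{conj} is true. Moreover, every simple triangulation of an orientable surface other than the sphere has a spanning nonbipartite quadrangulation.
\end{cor}

To prove Theorem \ref{main} we color one vertex at a time and control the remaining constraints by a potential function. Induction with boundary conditions is familiar from Thomassen's work on plane graphs \cite{Th}, and coloring vertex by vertex while splitting at cut vertices is in the spirit of Poljak and Turz\'{\i}k \cite{PT}. The proof is elementary and does not use the Four Color Theorem. Theorem \ref{nonbip} combines Lov\'asz's theorem on the matching lattice \cite{Lo} with an extension of the quasi-Eulerian triangulations of \cite{No}.

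\section{Preliminary}

In Subsections \ref{sec:tri}--\ref{sec:lem}, triangulations are simple and have at least four vertices. Subsection \ref{sec:sys}, which prepares the upper bound in Theorem \ref{main}, is independent of them.

\subsection{Triangulations}\label{sec:tri}

To \textit{paste} two triangulations, remove the interior of one face from each and identify the two boundaries. A $3$-cycle is \textit{separating} if it bounds no face and divides the surface into two parts. Cutting along such a cycle and capping both holes reverses a pasting. A triangulation is \textit{prime} if it has no separating $3$-cycle.

Given $G$, we cut repeatedly until all parts are prime, fix the resulting decomposition, and call the parts the \textit{pieces} of $G$. If $P$ is any piece, then $G$ is obtained by pasting a triangulation $G_f$ onto $f$ for some faces $f$ of $P$. We denote the pasted face of $G_f$ by $f$ as well. The cycle space of $G$ over $\mathbb{Z}_2$ is generated by the cycles of its pieces.

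Let $f$ be a face of $G$, and let $P$ be the piece containing it. We say that $G$ is \textit{quasi-Eulerian with respect to $f$} if
\begin{itemize}
\item the faces of $P$ can be properly colored red and blue, with $f$ red, and
\item for every blue face $b$ of $P$ onto which something is pasted, $G_b$ is quasi-Eulerian with respect to $b$.
\end{itemize}
This is a recursion on the number of pieces. On the sphere it agrees with the definition in \cite{No}.

\subsection{Dual cubic graphs and cycle parities}

We identify the edges of $G$ with those of its cubic dual $G^*$. The edge cuts of $G^*$ are the \textit{boundaries}, that is, the sums modulo $2$ of facial cycles of $G$. A nonempty boundary contains a cycle of $G$, so $G^*$ is $3$-edge-connected. If $G$ is prime, then every $3$-edge-cut of $G^*$ has a single vertex on one side.

Call $M\subseteq E(G)$ an \textit{odd set} if every face has one or three edges in $M$, and call a face \textit{full} if it has three. For example, the monochromatic edges of a $2$-coloring form an odd set whose full faces are the monochromatic faces. The odd sets without full faces are the perfect matchings of $G^*$, and their complements are the spanning quadrangulations of $G$.

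For an odd set $M$ and an element $C$ of the cycle space of $G$, put
\[
\pi_M(C)=|C\setminus M| \bmod 2 .
\]
The map $\pi_M$ is linear and vanishes on boundaries. For a perfect matching $M$, the quadrangulation $G-M$ is bipartite if and only if $\pi_M=0$, since each edge of $M$ is a diagonal of a face of $G-M$.

\begin{fact}\label{facts}
Let $P$ be a piece of $G$.
\begin{itemize}
\item[(i)] An odd set of $G$ restricts to an odd set of $P$ and of each $G_f$.
\item[(ii)] If $f$ is not full in an odd set of $P$, then that set extends to $G_f$ with no full face in $G_f$.
\item[(iii)] If the faces of a triangulation are properly colored red and blue, then every odd set has equally many red and blue full faces.
\end{itemize}
\end{fact}

For (i), each side of a separating $3$-cycle has an odd number of faces, so the cycle has an odd number of edges in $M$. Part (ii) holds because every edge of a bridgeless cubic graph lies in a perfect matching \cite{Sc}. Part (iii), which is also used in \cite{No}, follows by counting $M$ once over the red faces and once over the blue faces.

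A \textit{brick} is a $3$-connected graph $H$ such that $H-u-v$ has a perfect matching for all distinct $u,v$. We use the following description of the lattice generated by the perfect matchings of a brick.

\begin{thm}[Edmonds, Lov\'asz and Pulleyblank \cite{ELP}; Lov\'asz \cite{Lo}]\label{lattice}
Let $H$ be a brick other than the Petersen graph. Every $z\in\mathbb{Z}^{E(H)}$ that has the same sum at all vertices is an integer combination of incidence vectors of perfect matchings.
\end{thm}

The conclusion also holds for bipartite cubic graphs. Indeed, add a large multiple of the all-ones vector to $z$, and apply K\H{o}nig's edge-coloring theorem to both the result and the all-ones vector.

\subsection{Lemmas on pieces}\label{sec:lem}

The next two lemmas are the counterparts, for arbitrary surfaces, of lemmas used in \cite{No} for the plane. The arguments are essentially the same.

\begin{lem}\label{prime}
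Let $P$ be a prime triangulation.
\begin{itemize}
\item[(i)] If $P^*$ is not bipartite, then it is a brick, and each face of $P$ is the only full face of some odd set.
\item[(ii)] If $P^*$ is bipartite, $f$ is red and $b$ is blue, then some odd set has $f$ and $b$ as its only full faces.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $P^*-u-v$ has no perfect matching. Tutte's theorem gives a set $B\supseteq\{u,v\}$ such that $P^*-B$ has at least $|B|$ odd components. Every component sends at least three edges to $B$. Hence $B$ is independent and each component sends exactly three edges, so each component is a single vertex. Then $P^*$ is bipartite, a contradiction. Thus $P^*$ is a brick. Given a face $f$, choose two of its neighbors $u,v$ in $P^*$, and add $fu$ and $fv$ to a perfect matching of $P^*-u-v$.

(ii) Delete $f$, $b$ and all their neighbors from $P^*$. It suffices to find a perfect matching of what remains. If there is none, Hall's theorem gives a set $A$ of remaining red vertices with fewer than $|A|$ remaining neighbors. Then $A\cup\{f\}$ has at most $|A|+2$ neighbors in $P^*$, so at most three edges leave the union of $A\cup\{f\}$ and its neighborhood. This union misses at least two neighbors of $b$, contrary to the primality of $P$.
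\end{proof}

\begin{lem}\label{quasi}
A face $f$ of a triangulation $G$ is the only full face of some odd set if and only if $G$ is not quasi-Eulerian with respect to $f$.
\end{lem}

\begin{proof}
We use induction on the number of pieces. Let $P$ be the piece containing $f$. If $P^*$ is not bipartite, apply Lemma \ref{prime}(i) and Fact \ref{facts}(ii). Assume now that $P^*$ is bipartite, with $f$ red.

Suppose that $f$ is the only full face of an odd set of $G$. By Fact \ref{facts}(i) and (iii), some blue face $b$ of $P$ is full. It cannot be a face of $G$, so it is the only full face of an odd set of $G_b$. By induction $G_b$ is not quasi-Eulerian with respect to $b$, and so $G$ is not quasi-Eulerian with respect to $f$.

Conversely, suppose that $G_b$ is not quasi-Eulerian with respect to a blue face $b$. Combine the odd set of Lemma \ref{prime}(ii) with the odd set of $G_b$ given by induction, and extend by Fact \ref{facts}(ii).
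\end{proof}

\begin{lem}\label{constant}
Let $P\ne K_6$ be a prime triangulation, and let $C$ be a cycle of $P$ that is not a boundary. If $\pi_M(C)$ is the same for all perfect matchings $M$ of $P^*$, then $E(P)\setminus C$ is a boundary and $\pi_M(C)=0$.
\end{lem}

\begin{proof}
The surface has Euler genus $g\ge1$. If $P^*$ were the Petersen graph, then $P$ would be a simple graph with $15$ edges and $7-g$ vertices, so $P=K_6$. Hence the conclusion of Theorem \ref{lattice} holds for $P^*$.

Take a closed walk of even length in $P^*$ and give its steps the signs $+1$ and $-1$ alternately. The resulting vector has sum $0$ at every vertex. It is therefore an integer combination of perfect matchings whose coefficients add up to $0$. Since $|M\cap C|$ has constant parity, the walk uses edges of $C$ an even number of times.

Two odd closed walks can be combined into an even one by traversing a connecting path twice. So all odd closed walks use $C$ with the same parity. Consequently $C$ or $E(P)\setminus C$ meets every closed walk evenly, and is an edge cut of $P^*$. By hypothesis it is the latter. Thus $\pi_M(C)\equiv|E(P)\setminus M|\pmod 2$, and $|E(P)\setminus M|$ is the number of faces of $P$, which is even.
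\end{proof}

\subsection{Systems of constraints}\label{sec:sys}

When some vertices of a triangulation have been colored, the faces impose constraints on the remaining vertices. We now describe these abstractly.

Consider a finite nonempty vertex set $U$ with a finite multiset of \textit{constraints} of the following kinds: \textit{triangles}, on three distinct vertices; black and white \textit{edges}, on two distinct vertices; and black and white \textit{loops}, on one vertex. In particular, loops are not counted as edges. A $2$-coloring \textit{violates} a triangle if the triangle is monochromatic. It violates an edge or loop if all vertices of that constraint receive the color of the constraint.

The \textit{link} of $x\in U$ is the graph on the vertices other than $x$ that share a constraint with $x$, in which $y$ and $z$ are adjacent when $xyz$ is a triangle. Its components are the \textit{corners} of $x$. An edge $xy$ \textit{belongs to} the corner of $x$ containing $y$. We call the structure a \textit{system} $S$ if it is connected as a hypergraph and satisfies the following conditions.
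\begin{itemize}
\item[(S1)] Each pair of distinct vertices lies in an even number of constraints.
\item[(S2)] A vertex lying in no edge or loop has at most one corner. For any other vertex $x$, each corner of $x$ has an edge belonging to it.
\item[(S3)] If $|U|\ge2$, there is at least one edge.
\end{itemize}
Let $\opt(S)$ be the least number of constraints violated by a $2$-coloring of $U$. Summing (S1) over the pairs $xy$ with $y$ in one corner of $x$ shows that an even number of edges belong to each corner.

Let $b(x)$ and $w(x)$ be the numbers of black and white edges at $x$, and let $\ell_b(x)$ and $\ell_w(x)$ be the numbers of black and white loops. Then $b(x)+w(x)$ is even. We call $x$
\begin{itemize}
\item \textit{odd} if $b(x)$ is odd, and \textit{even} otherwise;
\item \textit{mixed} if $b(x)+\ell_b(x)>0$ and $w(x)+\ell_w(x)>0$;
\item \textit{linked} if edges of both colors belong to a single corner of $x$.
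\end{itemize}

Let $X\subseteq U$ contain all odd vertices. Define an auxiliary graph $\Gamma=\Gamma(S,X)$ as follows. Take two \textit{nodes} $x^b,x^w$ for each $x\in U$. Draw the black edges and loops on the nodes $x^b$, and the white ones on the nodes $x^w$. Add a \textit{rung} $x^bx^w$ for each $x\in X$, and discard isolated nodes. The set $X$ is \textit{admissible} if
\begin{itemize}
\item[(A1)] every mixed vertex is linked or lies in $X$, and
\item[(A2)] $\Gamma$ is nonempty, and each of its components contains a rung or a loop.
\end{itemize}
Put $h(x)=\frac14$ if $x$ is odd, $h(x)=\frac12$ if $x\in X$ is even, and $h(x)=0$ if $x\notin X$. Our potential is
\[
\Phi(S,X)=\frac58\,m-\frac54\,|U|+\frac12\,\ell+\sum_{x\in U}h(x)+\frac14\,\gamma+\frac12 ,
\]
where $m$ is the total number of triangles and edges, $\ell$ is the number of loops, and $\gamma$ is the number of components of $\Gamma$. All these definitions are symmetric in the two colors.

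Let $x$ lie in an edge, and let $j(x)\in\{1,2\}$ be the number of components of $\Gamma$ that contain a node of $x$. Deleting the nodes of $x$ from these components leaves some connected graphs, which we call the \textit{branches} at $x$.

\textit{Each branch is attached to the nodes of $x$ by an even number of edges.} To see this, count the ends of black and white edges at the nodes of the branch. A node with an odd count comes from an odd vertex $y$. Both nodes of $y$ then have odd counts, and both lie in the branch because of the rung. So the total count is even, as required.

Call $x$ \textit{joined} if some branch is attached by edges of both colors. Put $\varepsilon(x)=1$ if $x$ is linked or joined but not both, and $\varepsilon(x)=0$ otherwise. Define
\begin{equation}\label{gain}
\Delta_w(x)=\frac{b(x)}4+\frac{\ell_b(x)-\ell_w(x)}2+h(x)-1+\frac{j(x)-1+\varepsilon(x)}4 ,
\end{equation}
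and define $\Delta_b(x)$ by exchanging the colors.

To \textit{color $x$ white}, delete $x$ together with its loops and black edges, replace each white edge $xy$ by a white loop at $y$, and replace each triangle $xyz$ by a white edge $yz$. If $S'$ is the result, then the least number of constraints of $S$ violated by a coloring with $x$ white is $\opt(S')+\ell_w(x)$. We call $x$ a \textit{cut vertex} if $S'$ is disconnected.

\begin{lem}\label{move}
Let $X$ be admissible for a system $S$, and let $x$ be a vertex that lies in an edge and is not a cut vertex. Let $S'$ be obtained by coloring $x$ white. Let $X'$ consist of $X\setminus\{x\}$ and all $y$ such that $xy$ is a black edge. Then $S'$ is a system, $X'$ is admissible for it, and
\[
\Phi(S',X')+\ell_w(x)\le\Phi(S,X)-\Delta_w(x).
\]
Moreover, if $\varepsilon(x)=1$, then $b(x)+w(x)\ge4$.
\end{lem}

\begin{proof}
The number of constraints containing a pair of vertices of $U\setminus\{x\}$ does not change, so (S1) holds. Only the neighbors $y$ of $x$ have their corners affected. The link of such a $y$ loses the vertex $x$. Let $C$ be the old corner of $y$ containing $x$. Each component of $C-x$ contains a vertex $z$ for which $xyz$ was a triangle. Therefore
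\begin{equation}\label{star}
\text{a new white edge belongs to each corner of $y$ contained in $C-x$.}
\end{equation}
The other corners of $y$ keep their edges. This proves (S2), and (S3) follows because $S'$ is connected.

The parity of $b(y)$ changes only if $xy$ is a black edge, so $X'$ contains all odd vertices of $S'$. To check (A1), let $y\notin X'$ be a neighbor of $x$ that is mixed in $S'$. Its black edges and loops are unchanged, and $y\notin X$. So in $S$ it was either linked, or had black constraints but no white ones. If it was linked through a corner other than $C$, it still is. In every other case a black edge $yz$ belongs to $C$, where $z\ne x$, and then $y$ is linked in $S'$ by (\ref{star}).

Let $\Gamma'=\Gamma(S',X')$, and write $b(x)+w(x)=2k$. For each corner $D$ of $x$, the nodes $y^w$ with $y\in D$ lie in one component of $\Gamma'$. That component also contains $y^b$ whenever $y\in D$ and $xy$ is a black edge. Some edge belongs to $D$; if it is white it produces a loop in this component, and if it is black it gives a rung. Call the components arising in this way \textit{new}, and let $q$ be their number. Every branch at $x$ is contained in a new component. All remaining components of $\Gamma'$ are components of $\Gamma$ containing no node of $x$. Hence (A2) holds, and $\Gamma'$ has at most $\gamma-j(x)+q$ components.

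Assign each of the $2k$ edges at $x$ to the new component of its corner, which is also the new component containing its branch. Every new component receives at least two edges, so $q\le k$.

If $\varepsilon(x)=1$, then some new component receives at least four edges. Indeed, if $x$ is linked but not joined, take a black edge and a white edge in one corner. Each of them attaches a branch that is attached by at least two edges, all of the same color. If $x$ is joined but not linked, take a black edge and a white edge attaching one branch. Each of them belongs to a corner with at least two edges, all of the same color. This proves the last assertion of the lemma, and shows that $q\le k-\varepsilon(x)$.

In passing to $S'$, the number $m$ decreases by $2k$, and $\ell$ changes by $w(x)-\ell_b(x)-\ell_w(x)$. For $y\ne x$, the value $h(y)$ increases by at most $\frac14$ for each black edge $xy$. Thus $\Phi(S,X)-\Phi(S',X')-\ell_w(x)$ is at least
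\[
\frac54(k-1)+\frac{\ell_b(x)-\ell_w(x)-w(x)}2+h(x)-\frac{b(x)}4+\frac{j(x)-k+\varepsilon(x)}4 .
\]
This equals $\Delta_w(x)$, since $2k=b(x)+w(x)$.
\end{proof}

\section{Proof of the main theorems}

We first prove the statement about systems from which the upper bound follows.

\begin{prop}\label{key}
If $X$ is admissible for a system $S$, then $\opt(S)\le\Phi(S,X)$.
\end{prop}

\begin{proof}
Choose a counterexample with as few vertices as possible, and then with as few loops as possible.

Suppose that $U=\{x\}$. If $x\in X$, then $\Phi=\ell/2\ge\opt(S)$. If $x\notin X$, then $x$ is not mixed by (A1), and $\ell\ge1$ by (A2). Hence $\opt(S)=0\le(\ell-1)/2=\Phi$. So $|U|\ge2$.

\medskip
\noindent\textbf{Step 1.} \textit{$S$ has no cut vertex.}

Suppose that $x$ is a cut vertex, and let $K_1,\dots,K_r$ be the vertex sets of the components left by deleting it. Each $K_i$ contains a corner of $x$. By (S2), there are edges from $x$ to each $K_i$; let $b_i$ of them be black.

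Consider the constraints meeting $K_i$. Let $c_i^b$ and $c_i^w$ be the least numbers of them violated when $x$ is black and when $x$ is white, respectively. Put
\[
a_i=\frac{c_i^b+c_i^w}2,\qquad \tau_i=c_i^b-c_i^w,\qquad \sigma=\sum_i\tau_i+\ell_b(x)-\ell_w(x).
\]
Then
\[
\opt(S)=\sum_i a_i+\frac{\ell_b(x)+\ell_w(x)}2-\frac{|\sigma|}2 .
\]
Let $R_i$ be the part of $\Phi$ contributed by the vertices of $K_i$, the constraints meeting $K_i$, and the components of $\Gamma$ all of whose nodes come from $K_i$. With $D_i=R_i-a_i$, we have
\[
\Phi(S,X)-\opt(S)=\sum_i D_i+\frac{|\sigma|}2+h(x)+\frac{j(x)}4-\frac34 .
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\sum_i D_i+\frac{|\sigma|}2+h(x)+\frac{j(x)-1}4\ge\frac12 .
\end{equation}

Form a system $S_i$ on $K_i\cup\{x\}$ from the constraints meeting $K_i$ and $|\tau_i|$ loops at $x$. These loops are white if $\tau_i>0$ and black if $\tau_i<0$. With either color of $x$, the optimum in $S_i$ is $a_i+|\tau_i|/2$. Since $S_i$ has fewer vertices than $S$, the proposition holds for it. We obtain three estimates.
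\begin{itemize}
\item[(a)] \textit{We always have $D_i\ge0$, and $D_i\ge\frac14$ if $b_i$ is odd.}

The set $X_i=(X\cap K_i)\cup\{x\}$ is admissible for $S_i$. Its potential is $R_i+|\tau_i|/2-\frac14$ if $b_i$ is odd, and $R_i+|\tau_i|/2$ if $b_i$ is even.

\item[(b)] \textit{If $X\cap K_i$ is admissible for $S_i$, and $j(x)=1$ for this choice, then $D_i\ge\frac12$.}

In this case the potential is $R_i+|\tau_i|/2-\frac12$.

\item[(c)] \textit{If $b_i$ is even and $\varepsilon(x)=1$ in $(S_i,X_i)$, then $D_i\ge\frac14$.}

Here $x$ is not a cut vertex of $S_i$, and it has at least four edges, $h(x)=\frac12$ and $j(x)=1$. By (\ref{gain}), the average of $\Delta_w(x)$ and $\Delta_b(x)$ in $(S_i,X_i)$ is at least $\frac48+\frac12-1+\frac14=\frac14$. Lemma \ref{move}, applied with the better color, and the minimality of $S$ give $\opt(S_i)\le\Phi(S_i,X_i)-\frac14$.
\end{itemize}

If $x\in X$ is even, then (\ref{goal}) holds by (a). If $x$ is odd, then some $b_i$ is odd, and (\ref{goal}) holds again. So let $x\notin X$. If some $b_i$ is odd, then at least two are, and (a) gives (\ref{goal}). Since $\sigma$ is an integer, we may now assume that all $b_i$ are even and $\sigma=0$.

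Suppose that $x$ is not mixed, say it has no white edge or loop. Then $\sum_i\tau_i=-\ell_b(x)\le0$. If some $\tau_i<0$, then in $S_i$ the vertex $x$ is not mixed and has a black loop, so (b) applies. Otherwise all $\tau_i$ are $0$ and $x$ has no loop. By (A2), some branch at $x$ then contains a rung or a loop, and (b) applies to the set $K_i$ containing that branch. In both cases (\ref{goal}) holds.

Suppose that $x$ is mixed. Each corner of $x$ and each branch at $x$ lies within one $K_i$. If $x$ is both linked and joined in some $(S_i,X_i)$, then (b) applies. Indeed, a branch attached by both colors contains a rung, and it connects $x^b$ to $x^w$. Assume that there is no such $i$.

By (A1), $x$ is linked in some $S_i$, and (c) gives $D_i\ge\frac14$. If $j(x)=2$ in $S$, this proves (\ref{goal}). If $j(x)=1$, then $\Gamma$ has a path from $x^b$ to $x^w$. As $x\notin X$, this path runs through a branch, so $x$ is joined in some $(S_{i'},X_{i'})$ with $i'\ne i$. Now (c) also gives $D_{i'}\ge\frac14$, and (\ref{goal}) follows. This completes Step 1.

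\medskip
By Step 1, Lemma \ref{move} and the minimality of $S$,
\begin{equation}\label{neg}
\Delta_w(x)<0\quad\text{and}\quad\Delta_b(x)<0\qquad\text{for every $x$ lying in an edge.}
\end{equation}
By (S2) and connectedness, every vertex with a loop lies in an edge. We also note that
\begin{equation}\label{half}
\frac{b(x)}4+h(x)\ge\frac12\qquad\text{whenever $x$ has a black edge or loop.}
\end{equation}
This is clear if $b(x)\ge2$. If $b(x)=1$, then $x$ is odd. If $b(x)=0$, then $x$ has a black loop and a white edge but is not linked, so $h(x)=\frac12$ by (A1).

\medskip
\noindent\textbf{Step 2.} \textit{We have $j(x)=1$ for every $x$ lying in an edge.}

If $j(x)=2$, then $x$ is mixed, is not in $X$, and is not joined. By (A1) it is linked, so $\varepsilon(x)=1$. By symmetry assume $\ell_b(x)\ge\ell_w(x)$. Then (\ref{gain}) and (\ref{half}) give $\Delta_w(x)\ge\frac12-1+\frac12=0$, contrary to (\ref{neg}).

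\medskip
\noindent\textbf{Step 3.} \textit{$S$ has no loop.}

If $\ell_b(x)>\ell_w(x)$, then $\Delta_w(x)\ge0$ by (\ref{half}), a contradiction. By symmetry, $\ell_b(x)=\ell_w(x)$ for all $x$.

Suppose that this number is positive for some $x$. By Step 2, $x^b$ and $x^w$ lie in the same component of $\Gamma$, which must contain a rung. Deleting one loop of each color at $x$ therefore keeps $X$ admissible and leaves $\gamma$ unchanged. It lowers both $\opt$ and $\Phi$ by exactly $1$, contrary to the choice of $S$.

\medskip
\noindent\textbf{Step 4.} \textit{The final contradiction.}

By (S3), (A2) and Step 3, some $y\in X$ lies in an edge. By symmetry, assume that it is a black edge $xy$. Color $x$ white. By (\ref{half}) we have $\Delta_w(x)\ge-\frac12$, so it suffices to improve the estimate in Lemma \ref{move} by $\frac12$. That estimate allowed $h(y)$ to increase by $\frac14$ for each black edge $xy$.

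Suppose that $y$ is even, so $h(y)=\frac12$. If there is one black edge $xy$, then $h(y)$ in fact decreases by $\frac14$. If there are two or more, then $h(y)$ does not increase. In both cases we gain at least $\frac12$.

Suppose that $y$ is odd. Applying (\ref{neg}) to $y$ gives $b(y)=w(y)=1$. In $S'$, the vertex $y$ thus has no black edge or loop. We claim that $X'\setminus\{y\}$ is admissible.

The vertex $y$ is even and not mixed in $S'$. Removing its rung deletes the leaf $y^b$ of $\Gamma'$, so it does not increase the number of components. A second edge belongs to the corner of $x$ containing $y$. This edge is either white, and gives a loop, or is a black edge to a vertex other than $y$, and gives another rung. So the component of $y^w$ still satisfies (A2), and the claim holds. Removing $y$ from $X'$ lowers the potential by at least $\frac12$.

In all cases we obtain $\opt(S)\le\opt(S')\le\Phi(S,X)$, a contradiction.
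\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{restated}]
Let $G$ be a triangulation of $\Sigma$ with $n$ vertices. It has $2n-4+2g$ faces. Regard the faces as triangles. Conditions (S1) and (S2) hold, because each edge of $G$ lies on two faces and all links are connected.

Color one vertex $v$ black. As in the first paragraph of the proof of Lemma \ref{move}, the result $S$ is a system; it is connected because the link of $v$ is connected. By the symmetry of the colors, $\opt(S)=\mu(G)$.

The edges of $S$ are all black and form a closed walk around $v$. Hence no vertex is odd or mixed. If $X$ consists of one neighbor of $v$, then $X$ is admissible and $\gamma=1$. Proposition \ref{key} gives
\[
\mu(G)\le\frac58(2n-4+2g)-\frac54(n-1)+\frac12+\frac14+\frac12=\frac{5g}4 .
\]

For the lower bound we may assume $g\ge1$. If $\Sigma$ is nonorientable, let $T$ be $K_6$ on $\P$ and let $d=1$. If $\Sigma$ is orientable, let $T$ be $K_7$ on the torus and let $d=2$. The largest cuts of $K_6$ and $K_7$ have $9$ and $12$ edges, so $\mu(T)=d$ by (\ref{cut}).

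Let $B$ be the double wheel over a long even cycle, with its faces properly colored red and blue. Paste copies of $T$ onto $g/d$ red faces of $B$. This gives a simple triangulation $G$ of $\Sigma$.

Take any $2$-coloring of $G$, and suppose that exactly $\rho$ of the pasted faces are monochromatic. The copies of $T$ contain at least $g-\rho$ monochromatic faces of $G$. By Fact \ref{facts}(iii), at least $\rho$ blue faces of $B$ are monochromatic, and these are also faces of $G$. Hence $\mu(G)\ge g$.

Theorem \ref{restated} now follows from (\ref{cut}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonbip}]
The theorem is trivial for $K_3$, so assume that $G$ has at least four vertices.

First, suppose that every spanning quadrangulation of $G$ is bipartite. Let $P$ be a piece that is not spherical. Every spanning quadrangulation of $P$ extends to one of $G$ by Fact \ref{facts}(ii), and so it is bipartite. In particular $P\ne K_6$.

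By Lemma \ref{constant}, every cycle of $P$ that is not a boundary differs from $E(P)$ by a boundary. Such cycles exist, so $P$ is Eulerian and $E(P)$ is not a boundary. The latter means that $P^*$ is not bipartite. Moreover, the first homology group of the surface of $P$ over $\mathbb{Z}_2$ has only one nonzero element, so this surface is $\P$. By Theorem \ref{KT}, $P$ is $3$-colorable. This proves (i).

Suppose that, for a face $f$ of such a piece $P$, the triangulation $G_f$ is not quasi-Eulerian with respect to $f$. By Lemmas \ref{prime}(i) and \ref{quasi}, both $P$ and $G_f$ have an odd set with $f$ as the only full face. By Fact \ref{facts}(ii), their union extends to a perfect matching $M$ of $G^*$. If $P$ has $F$ faces, then $F$ is even and
\[
|E(P)\setminus M|=\frac{3F}2-\Bigl(\frac F2+1\Bigr)=F-1 .
\]
Thus $\pi_M(E(P))=1$, and $G-M$ is not bipartite. This contradiction proves (ii).

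Conversely, assume (i) and (ii), and let $M$ be a perfect matching of $G^*$. On a spherical piece every cycle is a boundary, so $\pi_M$ vanishes there. Let $P$ be a projective planar piece. A full face $f$ of $P$ would be the only full face of an odd set of $G_f$, which is impossible by (ii) and Lemma \ref{quasi}. So $M$ restricts to a perfect matching of $P^*$. A $3$-colorable triangulation is Eulerian, so $\pi_M$ vanishes on $P$ by Theorem \ref{KT}. The cycles of the pieces generate the cycle space of $G$. Therefore $\pi_M=0$, and $G-M$ is bipartite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A simple triangulation of an orientable surface other than the sphere has a piece that is neither spherical nor projective planar. It therefore fails condition (i).

A simple triangulation of $\P$ has one projective planar piece, and all its other pieces are spherical. If it has no spanning nonbipartite quadrangulation, then Theorem \ref{nonbip} shows that it has the form in Conjecture \ref{conj}. Conversely, the last paragraph of the preceding proof applies to any triangulation of that form, with $P$ replaced by the $3$-colorable triangulation onto which the pasting is done.
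\end{proof}

\section{Concluding remarks}

The exceptions in Theorem \ref{nonbip} occur on every nonorientable surface. To obtain one, paste $g$ three-colorable triangulations of $\P$ onto red faces of a double wheel over an even cycle. Lemma \ref{constant} also shows at once that every prime triangulation of $\P$ other than $K_6$ has a spanning bipartite quadrangulation, which is the core of Theorem \ref{No}.

We have not determined the maximum of $\mu$ for $g\ge4$, and we expect the lower bound to be the truth.

\begin{conj}\label{sharp}
Every triangulation $G$ of a surface of Euler genus $g$ satisfies $\mu(G)\le g$.
\end{conj}

Conjecture \ref{sharp} would follow if Proposition \ref{key} held for the potential $\frac12m-|U|+\frac12\ell+\sum_x h(x)+\frac12$, but it does not. Take three vertices $x,y,z$, with each pair joined by a black edge and a white edge. Add a triangle $xpq$ with white edges $xp$, $xq$ and a black edge $pq$. Add a second triangle $xp'q'$ with the colors reversed. With $X=\{p,q,p',q'\}$, this system has $\opt=\Phi=2$, while the smaller potential is $3/2$. A proof along the same lines would have to choose the order of coloring so that such systems never arise.

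Finally, our results do not characterize the triangulations with $\mu(G)=0$ when $g\ge2$. On the torus and the Klein bottle, Theorem \ref{main} shows that the only other possible values are $1$ and $2$.

\end{document}
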